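\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\sS}{{\mathscr S}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Complete orthogonality relations]{Complete orthogonality relations for Laurent super-Jack and super-Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


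\begin{abstract}
Atai, Halln\"as and Langmann proved that the super-Jack polynomials are orthogonal for a degenerate contour integral form. We extend their theorem to all quasi-invariant Laurent polynomials, for every $\theta>0$ and every real twist $s$. On this space the form has no kernel. We construct generalised eigenfunctions of the deformed Calogero-Moser-Sutherland operator whose Gram matrix is an explicit signed permutation matrix, and we prove a Parseval formula. These functions are a basis, and the form is Hermitian, except precisely when $s\in\Z+\theta\Z$ and $\theta=j/i$ with $1\leq i\leq n$, $1\leq j\leq m$. In that case they are a basis of a maximal subspace on which the form is Hermitian. The same theorem holds in the super-Macdonald case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The Jack polynomials $P_\mu(z_1,\ldots,z_n;\theta)$ are orthogonal on the torus for the weight
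$$
\Delta_n(z;\theta)=\prod_{i<k}\big[(1-z_i/z_k)(1-z_k/z_i)\big]^\theta,\qquad\theta>0,
$$
and their norms are explicit products \cite{Mac95}. They become a complete system once $\mu$ is allowed negative entries. This step needs no new theory, because multiplication by $z_1\cdots z_n$ is an isometry that shifts $\mu$.

This paper carries out the corresponding step for the super-Jack polynomials $SP_\lambda(z,w;\theta)$ of Kerov, Okounkov and Olshanski \cite{KOO98}, where $z=(z_1,\ldots,z_n)$, $w=(w_1,\ldots,w_m)$ and $n,m\geq1$. Put
$$
\Omega=\prod_{i=1}^n\prod_{j=1}^m(1-z_i/w_j)(1-w_j/z_i),\qquad
\Delta=\frac{\Delta_n(z;\theta)\Delta_m(w;1/\theta)}{\Omega}.
$$
On the algebra $\sS=\C[z^{\pm1},w^{\pm1}]^{S_n\times S_m}$ consider the form
\begin{equation}\label{form}
\langle f,g\rangle=\frac1{n!\,m!}\int_{|z_i|=\xi}\int_{|w_j|=\xi'}\Delta(z,w)\,f(z,w)\,\overline{g(\bar z^{-1},\bar w^{-1})},\qquad \xi<\xi',
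\end{equation}
the integrals being taken with normalised Haar measure. Atai, Halln\"as and Langmann \cite{AHL19} proved that the $SP_\lambda$ are orthogonal for this form and computed their norms. In \cite{AHL21} they extended the result to super-Macdonald polynomials.

Both theorems concern polynomials only, and in both the norm is zero whenever $\lambda$ does not contain the rectangle $(m^n)$. Negative powers can no longer be reached by a shift, since multiplication by $z_1\cdots z_n$ destroys quasi-invariance. For $s\in\R$ we therefore let $\cQ_s$ be the space of all $f\in\sS$ such that
\begin{equation}\label{qinv}
\Big(z_i\frac{\partial}{\partial z_i}+\theta w_j\frac{\partial}{\partial w_j}+s\Big)f=0\quad\text{on } z_i=w_j,\quad\text{for all } i,j.
\end{equation}
The super-Jack polynomials span the polynomial part of $\cQ_0$. We call the twist $s$ \emph{resonant} if $s\in\Z+\theta\Z$, and we call $\theta$ \emph{exceptional} if $\theta=j/i$ for some integers $1\leq i\leq n$ and $1\leq j\leq m$.

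Our main result, Theorem \ref{main}, determines the form \eqref{form} on $\cQ_s$ for all $\theta>0$ and all $s$. For non-resonant $s$ there is an orthogonal basis of eigenfunctions of the deformed Calogero-Moser-Sutherland (CMS) operator, with explicit non-zero norms. At resonant $s$ these eigenfunctions coalesce in blocks $C$ of size $2^r$. Explicit divided differences of them converge to generalised eigenfunctions $\Psi_{C,I}$, $I\subseteq\{1,\ldots,r\}$, with
$$
\langle\Psi_{C,I},\Psi_{C',J}\rangle=\pm\,\delta_{CC'}\,\delta_{J,I^c}.
$$
They always satisfy a Parseval formula. They are a basis of $\cQ_s$ unless $s$ is resonant and $\theta$ is exceptional. This restriction is sharp: in the excluded case the form is not Hermitian on $\cQ_s$, and the $\Psi_{C,I}$ span a maximal subspace on which it is.

The theorem also explains the zero norms in \cite{AHL19}. For non-exceptional $\theta$, each super-Jack polynomial of norm zero is the eigenvector in a Jordan cell of size two. The other vector of the cell is a Laurent polynomial, and the pairing of the two is an explicit non-zero product; see Corollary \ref{null}.

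The closest earlier work on Laurent quasi-invariants concerns the action of the quantum integrals on $\cQ_0$. Sergeev and Veselov \cite{SV17} decomposed $\cQ_0$ into generalised eigenspaces and studied the case $\theta=1/2$. Sergeev \cite{Ser17} proved that these spaces have dimension $2^r$ for irrational $\theta$, and that for transcendental $\theta$ they carry the regular representation of a tensor power of the dual numbers. Our encoding of weights by two lattice paths adapts his polygonal lines, and the idea of reaching generalised eigenfunctions by a limit in a parameter appears in \cite{SV16}. For $\theta=1$ a form of the type \eqref{form} is studied in \cite{Ser21}. Indefinite forms defined by shifted contours were used for Bloch functions by Grinevich and Novikov \cite{GN09} and by Chalykh and Etingof \cite{CE13}. Halln\"as \cite{Hal22} proved orthogonality of the super-Jack polynomials for a different form, attached to the rational CMS system. The theorems of \cite{AHL19,AHL21} are inputs to our proof.

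Section \ref{sec2} collects the known results we need and puts them in a convenient normalisation. Section \ref{sec3} contains the main theorem. Its consequences for the CMS operator are drawn in Section \ref{sec4}, the super-Macdonald case is treated in Section \ref{sec5}, and Section \ref{sec6} records what remains open.

\section{Jack and super-Jack polynomials}\label{sec2}

\subsection{Jack polynomials}
The content of a box $\square=(i,j)$ is $c(\square)=j-1-\theta(i-1)$. For a partition $\lambda$, let $P_\lambda$ be the monic Jack symmetric function with parameter $\theta=1/\alpha$, and set
$$
b_\lambda(\theta)=\prod_{(i,j)\in\lambda}\frac{\lambda_i-j+\theta(\lambda'_j-i+1)}{\lambda_i-j+1+\theta(\lambda'_j-i)},\qquad
J_\lambda=P_\lambda\prod_{(i,j)\in\lambda}\big(\lambda_i-j+\theta(\lambda'_j-i+1)\big).
$$
We use two formulae from \cite[VI.6, VI.10]{Mac95}. If every power sum $p_k$ is specialised to $\kappa$, then
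\begin{equation}\label{eval}
J_\lambda\mapsto\prod_{\square\in\lambda}\big(\theta\kappa+c(\square)\big).
\end{equation}
The Pieri rule, in the form given to it by Kerov \cite{Ker00}, is
\begin{equation}\label{kerov}
\begin{split}
\theta p_1J_\lambda&=\sum_{\square}\Res_{u=c(\square)}G_\lambda(u)\;J_{\lambda\cup\square},\\
G_\lambda(u)&=\frac1{u+\theta\ell(\lambda)}\prod_{i=1}^{\ell(\lambda)}\frac{u-\lambda_i+\theta i}{u-\lambda_i+\theta(i-1)}.
\end{split}
\end{equation}
The sum is over the boxes that can be added to $\lambda$, and all coefficients are positive.

Write $\bz=z_1\cdots z_n$ and $\bw=w_1\cdots w_m$. The rule $P_{\mu+(1^n)}(z)=\bz P_\mu(z)$ defines $P_\mu(z;\theta)$ for all non-increasing $\mu\in\Z^n$. These Laurent polynomials are orthogonal for the weight $\Delta_n/n!$, with norms
$$
N_n(\mu;\theta)=\prod_{i<k}\frac{\Gamma(d_{ik}+\theta)\Gamma(d_{ik}-\theta+1)}{\Gamma(d_{ik})\Gamma(d_{ik}+1)},\qquad d_{ik}=\mu_i-\mu_k+\theta(k-i).
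$$

A \emph{weight} is a pair $\chi=(\mu,\nu)$ of non-increasing sequences $\mu\in\Z^n$, $\nu\in\Z^m$. The products $P_\chi=P_\mu(z;\theta)P_\nu(w;1/\theta)$ form a basis of $\sS$. Their values $P_\chi(\one)$ at $\one=(1,\ldots,1)$ are positive and given by \eqref{eval}. To $\chi$ and $s$ we attach the numbers
$$
x_i=\mu_i+s-\theta(i-1),\qquad y_j=j-1-\theta(\nu_j+n),
$$
and the functions
\begin{align}
N_\chi(s)&=\frac{N_n(\mu;\theta)N_m(\nu;1/\theta)}{P_\chi(\one)^2}\prod_{i,j}(x_i-y_j-1)(x_i-y_j-\theta),\label{N}\\
B_\chi(u)&=\prod_{i}\frac{u-x_i+\theta}{u-x_i}\prod_{j}\frac{u-y_j-1}{u-y_j}.\label{B}
\end{align}
In such products $1\leq i\leq n$ and $1\leq j\leq m$.

A \emph{move} $\chi\to\chi'$ raises one entry of $\chi$ by $1$ and results in a weight. Its \emph{position} is $x_i$ if $\mu_i$ is raised and $y_j$ if $\nu_j$ is raised. For generic $s$ the poles of $B_\chi$ are simple, and they are exactly the positions of the moves from $\chi$. We denote the corresponding residue by $\rho(\chi,\chi')$.

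\subsection{The super-Jack polynomials}
The \emph{height} of a monomial is its total degree in $z$. For $0\neq f\in\sS$, let $h^+(f)$ and $h^-(f)$ be the largest and smallest heights in $f$, and call the part of height $h^+(f)$ the \emph{top} of $f$. Expand
$$
\Omega^{-1}=(-1)^{nm}\bz^m\bw^{-n}\prod_{i,j}(1-z_i/w_j)^{-2}
$$
in powers of $z_i/w_j$. Only terms of degree zero in both $z$ and $w$ contribute to \eqref{form}. Hence the form does not depend on $\xi<\xi'$, and
\begin{equation}\label{van}
\langle f,g\rangle=0\quad\text{if}\quad h^+(g)<h^-(f)+nm.
\end{equation}
The form is real on Laurent polynomials with real coefficients. Multiplication by $\bz$ and by $\bw$ gives isometric isomorphisms $\cQ_{s+1}\to\cQ_s$ and $\cQ_{s+\theta}\to\cQ_s$. It is also clear that
\begin{equation}\label{Om}
\cQ_s\cQ_{s'}\subseteq\cQ_{s+s'},\qquad\Omega\sS\subseteq\cQ_s,\qquad\langle\Omega g,g\rangle=\langle g,\Omega g\rangle>0\quad(g\neq0).
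\end{equation}
In particular, the form has no kernel on $\cQ_s$.

Let $\varphi$ be the homomorphism $p_k\mapsto\sum_iz_i^k-\theta^{-1}\sum_jw_j^k$, so that $SP_\lambda=\varphi(P_\lambda)$. We write $p_1$ also for $\varphi(p_1)$. By \cite[Theorem 2]{SV05}, $SP_\lambda$ vanishes unless $\lambda$ lies in $H_{n,m}=\{\lambda:\lambda_{n+1}\leq m\}$, and the remaining $SP_\lambda$ are a basis of the polynomials in $\cQ_0$. For $\lambda\in H_{n,m}$ define the weight $\chi(\lambda)=(\mu,\nu)$ by $\mu_i=\lambda_i$ and $\nu_j=\max(\lambda_j'-n,0)$. Lemma 2.1 of \cite{AHL19} states that
\begin{equation}\label{exp}
SP_\lambda=\sum_{\nu\subseteq\kappa\subseteq(\lambda'_1,\ldots,\lambda'_m)}(-1)^{|\kappa|}b_\kappa(1/\theta)P_{\lambda/\kappa'}(z;\theta)P_\kappa(w;1/\theta).
\end{equation}
The term $\kappa=\nu$ is the top, and it equals $(-1)^{|\nu|}b_\nu(1/\theta)P_{\chi(\lambda)}$. Theorem 3.1 of \cite{AHL19} states that the $SP_\lambda$ are orthogonal, that their norm is zero if $(m^n)\not\subseteq\lambda$, and that otherwise
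\begin{equation}\label{AHL}
\langle SP_\lambda,SP_\lambda\rangle=N_n(\mu;\theta)N_m(\nu;1/\theta)\frac{b_{\mu-(m^n)}(\theta)\,b_\nu(1/\theta)}{b_\lambda(\theta)}>0.
\end{equation}

\begin{lemma}\label{typ}
For $\lambda\in H_{n,m}$ containing $(m^n)$ and $\chi=\chi(\lambda)$, put
$$
\psi_\chi=\varphi(J_\lambda)\Big/\prod_{\square\in\lambda\setminus(m^n)}\big(c(\square)+\theta n-m\big).
$$
With $s=0$, these polynomials have the following properties.
\begin{enumerate}
\item[(a)] The heights in $\psi_\chi$ lie between $|\mu|-nm$ and $|\mu|$, and its top is $P_\chi(\one)^{-1}\prod_{i,j}(x_i-y_j-1)\,P_\chi$.
\item[(b)] $\langle\psi_\chi,\psi_{\chi'}\rangle=\delta_{\chi\chi'}N_\chi$.
\item[(c)] $\theta p_1\psi_\chi=\sum_{\chi\to\chi'}\rho(\chi,\chi')\psi_{\chi'}$.
\item[(d)] $\psi_\chi(\one)=\prod_{i,j}(\theta i-j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $\lambda$ into the rectangle $(m^n)$, the part $\mu-(m^n)$ to its right and the part $\nu'$ below it. The box $(i,j)$ of the rectangle contributes $(x_i-y_j-1)/(x_i-y_j-\theta)$ to $b_\lambda(\theta)$, and the other two parts contribute $b_{\mu-(m^n)}(\theta)$ and $1/b_\nu(1/\theta)$. By \eqref{eval}, the three parts contribute to the constant $\psi_\chi/SP_\lambda$ the factors
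$$
\prod_{i,j}(x_i-y_j-1),\qquad\frac1{P_\mu(1^n;\theta)},\qquad\frac{(-1)^{|\nu|}}{b_\nu(1/\theta)P_\nu(1^m;1/\theta)}.
$$
So (a) follows from \eqref{exp} and (b) from \eqref{AHL}. Telescoping the factors with $i>n$ in $G_\lambda$ gives $B_\chi(u)=(u+\theta n-m)G_\lambda(u)$, so (c) follows from \eqref{kerov}. Finally, (d) is \eqref{eval} with $\theta\kappa=\theta n-m$.
\end{proof}

\subsection{The deformed Calogero-Moser-Sutherland operator}
Let $D_\alpha$ run through the operators $z_i\partial/\partial z_i$ and $w_j\partial/\partial w_j$, with $\kappa_\alpha=1$ for the former and $\kappa_\alpha=-\theta$ for the latter. The deformed CMS operator, in radial form, and its twisted version are
$$
\cL=\sum_\alpha\kappa_\alpha\big(D_\alpha^2+(D_\alpha\log\Delta)D_\alpha\big),\qquad\cL_s=\bz^{-s}\circ\cL\circ\bz^s.
$$
The $SP_\lambda$ are eigenfunctions of $\cL$ \cite{SV05}. Put
$$
E_\chi(s)=\sum_i(\mu_i+s)\big(\mu_i+s+\theta(n+1-2i)-m\big)-\sum_j\nu_j\big(\theta\nu_j+m+1-2j+\theta n\big).
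$$
For a move $\chi\to\chi'$ with position $c$ one computes
\begin{equation}\label{incr}
E_{\chi'}-E_\chi=2c+1+\theta(n-1)-m.
\end{equation}

For $s=0$ the next lemma is contained in \cite{SV17}.

\begin{lemma}\label{op}
The operator $\cL_s$ maps $\cQ_s$ to itself, and each element of $\cQ_s$ lies in a finite-dimensional invariant subspace. It does not raise heights, and on the part of largest height it acts by $P_\chi\mapsto E_\chi(s)P_\chi$.
\end{lemma}

\begin{proof}
Let $f\in\cQ_s$. Symmetry and \eqref{qinv} give $\cL_sf\in\sS$. Work near a generic point of $v=0$, where $v=\log(z_i/w_j)$, and put
$$
D=\sum_\alpha\kappa_\alpha(D_\alpha v)D_\alpha=z_i\frac{\partial}{\partial z_i}+\theta w_j\frac{\partial}{\partial w_j}.
$$
Then $F=\bz^sf$ satisfies $DF=vg$ with $g$ analytic, and $\log\Delta=\phi-2\log\sinh(v/2)$ with $\phi$ analytic and $D\phi=O(v)$. We have
$$
\cL F=\sum_\alpha\kappa_\alpha D_\alpha^2F-\coth(v/2)DF+\sum_\alpha\kappa_\alpha(D_\alpha\phi)(D_\alpha F).
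$$
Applying $D$ and setting $v=0$, the three terms give $2Dg$, $-2Dg$ and $0$. Hence $\cL_sf\in\cQ_s$. The operator preserves the total degree and does not raise the degree in any variable, which gives the finite-dimensional subspaces. The last claim follows by expanding its coefficients in powers of $w_j/z_i$. The leading term is a combination of the CMS operators and Euler operators in $z$ and in $w$, and its eigenvalue on $P_\chi$ is $E_\chi(s)$.
\end{proof}

\section{Orthogonality and norms}\label{sec3}
We first treat $s$ as an indeterminate. The main work is then to control the specialisation of $s$.

\subsection{Generic twist}
By a \emph{solution} over a field containing $\R(s)$ we mean a symmetric Laurent polynomial with coefficients in that field which satisfies \eqref{qinv}. The form is extended bilinearly to such polynomials.

\begin{proposition}\label{gen}
For every weight $\chi$ there is a unique solution $\Psi_\chi(s)$ over $\R(s)$ with property {\rm(a)} of Lemma \ref{typ}. The $\Psi_\chi$ have properties {\rm(b)--(d)} identically in $s$, and $\cL_s\Psi_\chi=E_\chi\Psi_\chi$. They are a basis of the solutions over any field containing $\R(s)$.
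\end{proposition}

\begin{proof}
Put $s_N=(1+\theta)N$, and call $f\neq0$ \emph{narrow} if $h^+(f)-h^-(f)<nm$. Let $V\subset\sS$ be finite-dimensional. We claim that $V\cap\cQ_{s_N}$ has no narrow element if the integer $N$ is large. Indeed, for $0\neq f\in V\cap\cQ_{s_N}$, the polynomial $(\bz\bw)^Nf\in\cQ_0$ vanishes at $z_n=0$. The $SP_\lambda$ with $\lambda\in H_{n-1,m}$ stay independent at $z_n=0$ and the others vanish there. So only partitions with $\lambda_n>m$ occur in its expansion, and $\langle f,f\rangle>0$ by \eqref{AHL}. By \eqref{van}, $f$ is not narrow. It follows that no solution over $\R(s)$ is narrow.

For large $N$, Lemma \ref{typ} applies to $\chi_N=(\mu+(N^n),\nu+(N^m))$, and
$$
f_N=(\bz\bw)^{-N}\psi_{\chi_N}\in\cQ_{s_N}.
$$
The numbers $x_i,y_j$ for $(\chi,s_N)$ are those for $(\chi_N,0)$ translated by $\theta N$. Hence the $f_N$ have properties (a)--(d) at $s=s_N$. By \eqref{exp}, $f_N$ has total degree $|\mu|+|\nu|$, degree at most $\mu_1$ in each $z_i$ and degree at most $\nu_1+n$ in each $w_j$. So all $f_N$ lie in one finite-dimensional space $V$.

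In $V$, the conditions \eqref{qinv} and (a) are a linear system with coefficients in $\R[s]$. At $s=s_N$ it has the solution $f_N$, which is unique for large $N$ because the difference of two distinct solutions is narrow. The ranks of the system are generic for all but finitely many $s$. It therefore has a solution $\Psi_\chi$ over $\R(s)$, unique for the same reason, and $\Psi_\chi(s_N)=f_N$ for large $N$. Properties (b)--(d) are identities of rational functions valid at infinitely many points, so they hold identically.

Conjugation by a power of $\bz^\theta/\bw$ changes $\cL$ only by a linear function of the Euler operator $\sum_\alpha D_\alpha$. Thus $f_N$ is an eigenfunction of $\cL_{s_N}$, with eigenvalue $E_\chi(s_N)$ by Lemma \ref{op}. This identity also extends to all $s$.

Let $f$ be any non-zero solution over $\R(s)$. Working down from the top, subtract multiples of the $\Psi_\chi$ to remove all heights $\geq h^-(f)+nm$. By (a), no height below $h^-(f)$ is created. The remainder cannot be narrow, so it is zero. Since \eqref{qinv} is a linear condition over $\R(s)$, the basis property passes to larger fields.
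\end{proof}

We record two consequences. Uniqueness gives
\begin{equation}\label{shift}
\Psi_{(\mu+(1^n),\nu)}(s)=\bz\Psi_{(\mu,\nu)}(s+1),\qquad\Psi_{(\mu,\nu+(1^m))}(s)=\bw\Psi_{(\mu,\nu)}(s+\theta).
\end{equation}
Next, let $g=\sum g_{\chi'}P_{\chi'}$ be real, with $h^+(g)\leq|\mu|$. Cancel its part of height $|\mu|$ by a combination of the $\Psi_{\chi'}$ and apply (b) and \eqref{van}. This gives
\begin{equation}\label{top}
\langle\Psi_\chi,g\rangle=g_\chi\,\frac{N_\chi\,P_\chi(\one)}{\prod_{i,j}(x_i-y_j-1)}.
\end{equation}

\subsection{Blocks}
We now fix a real twist $s_0$. Multiplication by a monomial $\bz^k\bw^l$ takes any resonant twist to $0$, compatibly with \eqref{shift}. So we assume from now on that \emph{$s_0$ is zero or non-resonant}.

Let $s=s_0=0$. Draw $\Z^2$ with the second coordinate pointing down, as for Young diagrams. To a weight $\chi$ we attach two bi-infinite lattice paths with unit steps to the right or up. The vertical steps of the path $X$ are the $n$ steps from $(\mu_i,i)$ to $(\mu_i,i-1)$. The horizontal steps of the path $Y$ are the $m$ steps from $(j-1,\nu_j+n)$ to $(j,\nu_j+n)$.

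The projection $(v_1,v_2)\mapsto v_1-\theta v_2$ maps each path bijectively onto $\R$. An \emph{edge} is the image of a step, labelled as vertical (length $\theta$) or horizontal (length $1$). The vertical edges of $X$ are $[x_i-\theta,x_i]$, and the horizontal edges of $Y$ are $[y_j,y_j+1]$. An edge is \emph{double} if it belongs to both paths, and \emph{simple} otherwise. A move with position $c$ acts on one path. It replaces the vertical edge $[c-\theta,c]$ and the horizontal edge $[c,c+1]$ by a horizontal edge followed by a vertical one.

A \emph{node} is a point of $\R$ at which an edge of each path starts, and an \emph{arc} is the interval between two consecutive nodes. Let $d(u)$ be the first coordinate of the point of $Y$ over $u$ minus that of the point of $X$ over $u$. The slope of $d$ is $1$ where $X$ is vertical and $Y$ is horizontal, $-1$ where $X$ is horizontal and $Y$ is vertical, and $0$ elsewhere. It equals $-1$ outside a bounded set, and
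\begin{equation}\label{rise}
d(u')-d(u)\leq\min(n\theta,m)\quad\text{for } u<u'.
\end{equation}

Write $\Z\cap\theta\Z=a\Z$ with $a\geq0$. Then $\theta$ is exceptional if and only if $0<a\leq\min(n\theta,m)$. The two points over $u$ differ by $(d,d/\theta)$, which lies in $\Z^2$ exactly when $d\in a\Z$. Hence $d(u)\in a\Z$ if and only if $u$ is a node or lies on a double edge. An arc which is not a double edge is therefore of one of two kinds. It is a \emph{loop} if $d$ has the same value at both ends. It is a \emph{crossing} if $d$ changes by $\pm a\neq0$, and we call it an \emph{ascent} if the change is $+a$.

On a loop the routes of $X$ and $Y$ have the same displacement in $\Z^2$. Exchanging them gives the paths of another weight, and reflects the graph of $d$ over the loop.

\begin{definition}
For $s_0=0$, the \emph{block} $C$ of $\chi$ is the set of weights obtained from $\chi$ by exchanging the routes on some of its loops. We let $r=r(C)$ be the number of loops and $k=k(C)$ the number of ascents. For non-resonant $s_0$, every block is a single weight, and $r=k=0$.
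\end{definition}

Both numbers are finite, and the blocks partition the set of weights. The multiset of edges determines the nodes, the arcs and the two routes on each arc. On an unbounded interval without nodes, $X$ is the route which is eventually horizontal. So two weights lie in one block exactly when they have the same multiset of edges and $X$ takes the same route on every crossing.

Put $\sigma_l(\chi)=1$ if $d$ lies below its end value on the $l$-th loop, and $\sigma_l(\chi)=-1$ if it lies above. This identifies $C$ with $\{\pm1\}^r$. For $I\subseteq[r]=\{1,\ldots,r\}$ we write $\sigma_I=\prod_{l\in I}\sigma_l$. Let $S_l$ be the set of boxes between the two routes which $X$ can take on the $l$-th loop.

\begin{lemma}\label{count}
Let $C$ be a block and $\chi\in C$.
\begin{enumerate}
\item[(a)] $N_\chi(s)$ vanishes at $s_0$ to order exactly $r+2k$.
\item[(b)] $E_\chi(s)=E_C(s)+(s-s_0)\sum_l|S_l|\sigma_l(\chi)$, with $E_C$ independent of $\chi$.
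\item[(c)] $|\mu|$ varies by at most $nm$ on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $s_0=0$ needs an argument. The pairs with $x_i-\theta=y_j$ correspond to the nodes at which $d$ leaves $a\Z$ upwards. These are the left ends of the ascents and of the loops with $\sigma_l=-1$. The pairs with $x_i=y_j+1$ correspond to the nodes at which $d$ reaches $a\Z$ from below. These are the right ends of the ascents and of the loops with $\sigma_l=1$. This proves (a).

Changing $\sigma_l$ from $-1$ to $1$ amounts to moves on $X$ with positions $c(\square)+s$ and inverse moves on $Y$ with positions $c(\square)$, for $\square\in S_l$. So (b) follows from \eqref{incr}. If each route on the $l$-th loop has $n_l$ vertical and $m_l$ horizontal steps, then $|S_l|\leq n_lm_l$, $\sum n_l\leq n$ and $\sum m_l\leq m$. This gives (c).
\end{proof}

\subsection{Regularity in the twist}
Put $\ep=s-s_0$. Let $R$ be the ring of convergent real power series in $\ep$ and $K$ its field of fractions. For a block $C$ consider the algebra
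$$
\cA_C=\bigoplus_{I\subseteq[r]}R\,\ep^{|I|}\sigma_I
$$
of functions $C\to R$. It contains every convergent power series in $\ep,\ep\sigma_1,\ldots,\ep\sigma_r$. By Fourier inversion on $\{\pm1\}^r$, a function $F:C\to K$ lies in $\cA_C$ if and only if
\begin{equation}\label{crit}
\sum_{\chi\in C}\sigma_I(\chi)F(\chi)\in\ep^{|I|}R\quad\text{for all } I.
\end{equation}

Let $M$ be the $R$-module of solutions over $K$ which, as Laurent polynomials, have coefficients in $R$. Let $L$ be the $R$-module of finite sums $\sum c_\chi\Psi_\chi$, $c_\chi\in K$, such that
$$
\ep^{k(C)}\sum_{\chi\in C}c_\chi F(\chi)\in R\quad\text{for all blocks $C$ and all } F\in\cA_C.
$$
By \eqref{crit},
\begin{equation}\label{inL}
\ep^{-k-|I|}\sum_{\chi\in C}\sigma_I(\chi)F(\chi)\Psi_\chi\in L\qquad(I\subseteq[r],\ F\in\cA_C).
\end{equation}
We shall show that these sums have no pole at $\ep=0$.

\begin{lemma}\label{stable}
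The module $L$ is stable under $\cL_s$ and under multiplication by $p_1$.
\end{lemma}

\begin{proof}
The first claim holds because $\chi\mapsto E_\chi$ lies in $\cA_C$, by Lemma \ref{count}(b). For non-resonant $s_0$ the second holds because all $\rho(\chi,\chi')$ lie in $R$. So let $s_0=0$. Edges and positions will refer to $s=0$. Take blocks $C,C'$ such that some move leads from $C$ to $C'$, and let $F\in\cA_{C'}$. For $\chi\in C$ put
$$
\widetilde F(\chi)=\sum_{\chi\to\chi'\in C'}\rho(\chi,\chi')F(\chi').
$$
By the Pieri rule in Proposition \ref{gen}, it suffices to prove that
\begin{equation}\label{goal}
\ep^{k(C')-k(C)}\widetilde F\in\cA_C.
\end{equation}
The edge multisets of $C$ and $C'$ determine the position $c$ of all moves in question.

\emph{Step 1: sums over all moves at $c$.} Put $\ep_e=\ep$ for an edge $e$ of $X$ and $\ep_e=0$ for an edge of $Y$. If $e$ is simple, then as a function on $C$, $\ep_e$ is constant or equals $\ep(1\pm\sigma_l)/2$. These functions generate $\cA_C$ over $R$. At each vertex of $Y$ exactly one edge of $Y$ starts and one ends, so \eqref{B} can be written as
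$$
B_\chi(u)=\prod_{v\in\R}B_{\chi,v}(u),\qquad
B_{\chi,v}(u)=\frac{\prod_{e\text{ starts at }v}(u-v-\ep_e)}{\prod_{e\text{ ends at }v}(u-v-\ep_e)}.
$$
Here $e$ runs over the vertical edges of both paths, and all but finitely many $B_{\chi,v}$ equal $1$. A double edge contributes factors independent of $\chi\in C$. For $h\in\cA_C[u]$ put
$$
T(h)=\frac1{2\pi i}\oint B_\chi(u)h(u)\,du,
$$
the integral being over a small fixed circle around $c$. On this circle the integrand is analytic in $\ep,\ep\sigma_1,\ldots,\ep\sigma_r$. Hence $T(h)\in\cA_C$. By the residue theorem, $T(h)$ is the sum of $\rho(\chi,\chi')h(u)$ over all moves from $\chi$ at $c$, with $u=c+\ep$ for a move on $X$ and $u=c$ for a move on $Y$.

Suppose that $c$ is a node between two crossings of $C$. Then exactly one vertical edge $e$ ends at $c$ and exactly one vertical edge $e'$ starts there, and $\ep_e,\ep_{e'}$ are constant on $C$. Since $B_{\chi,c}=1+(\ep_e-\ep_{e'})/(u-c-\ep_e)$ and the other factors are regular inside the circle, in this case
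\begin{equation}\label{extra}
T(h)\in\ep\cA_C.
\end{equation}

\emph{Step 2: the values of $F$.} Consider a move $\chi\to\chi'\in C'$, with $u$ as above, and a simple edge $e$ of $C'$. If $e$ is one of the two new edges, then $\ep_e(\chi')=u-c$. If $e$ is the remaining copy of an edge that was double before the move, then $\ep_e(\chi')=\ep-(u-c)$. Otherwise $\ep_e(\chi')=\ep_e(\chi)$. Hence there is one polynomial $h\in\cA_C[u]$ with $F(\chi')=h(u)$ for all these moves.

\emph{Step 3: the moves which end in $C'$.} If $a=0$ there are no crossings. Then every move at $c$ from $C$ ends in $C'$, so $\widetilde F=T(h)$ and \eqref{goal} holds.

Let $a>0$, so that the nodes are unbounded in both directions. Let $v_-$ be the largest node $\leq c-\theta$ and $v_+$ the smallest node $\geq c+1$. A move at $c$ changes neither $d(v_\pm)$ nor any arc outside $[v_-,v_+]$. Before the move, $[v_-,v_+]$ consists of one or two arcs, each containing one of the two removed edges. After the move it consists of one or two arcs, each containing a new edge. Let $\kappa$ and $\kappa'$ be the numbers of crossings among them before and after. Since $d(v_+)-d(v_-)$ is unchanged,
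$$
k(C')-k(C)=(\kappa'-\kappa)/2.
$$
The routes taken on the new crossings depend only on which path is moved. So the same is true of the condition that the move ends in $C'$.

If $\kappa'=0$, all moves at $c$ from $C$ end in $C'$. This is also so if $\kappa>0$, because then a removed edge lies on a crossing of $C$, and all these moves act on the same path. In both cases $\widetilde F=T(h)$. This proves \eqref{goal} when $\kappa=\kappa'$, and by \eqref{extra} also when $(\kappa,\kappa')=(2,0)$. The only other case is $(\kappa,\kappa')=(0,2)$. There $\ep\widetilde F$ equals $T((u-c)h)$ or $T((\ep-u+c)h)$, according as $C'$ is reached by moving $X$ or $Y$. So \eqref{goal} holds again.
\end{proof}

\begin{proposition}\label{reg}
We have $L\subseteq M$.
\end{proposition}

\begin{proof}
Consider the real vector space
$$
W=\big\{(\ep f)|_{\ep=0}:f\in L,\ \ep f\in M\big\}\subseteq\cQ_{s_0}.
$$
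If $L\not\subseteq M$, then $W\neq0$. The coefficients of $\cL_s$ are polynomial in $s$, so $\cL_s$ preserves $M$. By Lemma \ref{stable}, $W$ is stable under $\cL_{s_0}$ and $p_1$.

Say that $\chi$ \emph{occurs} if $P_\chi$ has a non-zero coefficient in the top of some $g\in W$. We claim that if $\chi$ occurs and the move $\chi\to\chi'$ raises an entry of $\mu$, then $\chi'$ occurs. By Lemma \ref{op}, after applying a polynomial in $\cL_{s_0}$ to $g$ we may assume that all weights in its top have the eigenvalue $E_\chi(s_0)$. The top of $p_1g$ is the top of $g$ times $z_1+\cdots+z_n$. Distinct moves that raise $\mu$ and end at $\chi'$ have distinct positions. By \eqref{incr}, only $\chi$ contributes to the coefficient of $P_{\chi'}$, which is non-zero by \eqref{kerov}. This proves the claim.

So if $W\neq0$, there is a weight $(\mu,\nu)$ such that $\chi=(\mu+(N^n),\nu)$ occurs for all $N\geq0$. For large $N$ we have $N_\chi(s_0)\neq0$. Moreover $\Psi_\chi\in M$ for large $N$, by \eqref{shift} and because a rational function has finitely many poles. By Lemma \ref{count}(a), $\{\chi\}$ is then a block with $k=0$. Hence $\langle\Psi_\chi,f\rangle\in R$ for all $f\in L$, and so $\langle\Psi_\chi(s_0),g\rangle=0$ for all $g\in W$. Since $\chi$ occurs, this contradicts \eqref{top}.
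\end{proof}

\subsection{The main theorem}
Let $\cQ^\circ_{s_0}\subseteq\cQ_{s_0}$ be the complex span of the values at $\ep=0$ of the elements of $M$. It consists of the quasi-invariants which can be deformed analytically with the twist, and it contains $\Omega\sS$.

\begin{theorem}\label{main}
Let $\theta>0$, and let $s_0$ be zero or non-resonant.
\begin{enumerate}
\item[(i)] For each block $C$ and each $I\subseteq[r]$ the limit
\begin{equation}\label{lim}
\Psi_{C,I}=\lim_{\ep\downarrow0}\,(\ep/2)^{r/2}\,\ep^{-|I|}\sum_{\chi\in C}\sigma_I(\chi)\frac{\Psi_\chi(s_0+\ep)}{|N_\chi(s_0+\ep)|^{1/2}}
\end{equation}
exists. The sign $\eta_C$ of $\sigma_{[r]}(\chi)N_\chi(s_0+\ep)$, for small $\ep>0$, is the same for all $\chi\in C$. The $\Psi_{C,I}$ are a basis of $\cQ^\circ_{s_0}$, and
\begin{gather}
\langle\Psi_{C,I},\Psi_{C',J}\rangle=\eta_C\,\delta_{CC'}\,\delta_{J,I^c},\qquad I^c=[r]\setminus I,\label{gram}\\
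\cL_{s_0}\Psi_{C,I}=E_C(s_0)\Psi_{C,I}+\sum_{l\in I}|S_l|\,\Psi_{C,I\setminus\{l\}}.\label{jordan}
\end{gather}
\item[(ii)] For all $f,g\in\sS$ we have, with finitely many non-zero terms,
$$
\langle f,g\rangle=\sum_{C,I}\eta_C\,\langle f,\Psi_{C,I}\rangle\,\langle\Psi_{C,I^c},g\rangle.
$$
\item[(iii)] The form is Hermitian on $\cQ^\circ_{s_0}$, and on no subspace of $\sS$ that properly contains it.
\item[(iv)] If $s_0=0$ and $\theta$ is exceptional, then $\cQ^\circ_{s_0}\neq\cQ_{s_0}$. In all other cases $\cQ^\circ_{s_0}=\cQ_{s_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $U(\chi)=\ep^{-r-2k}\sigma_{[r]}(\chi)N_\chi$ for $\chi\in C$. Pair the elements \eqref{inL} for the subsets $I$ and $[r]$, with $F=1$. The result is $\ep^{-|I|}\sum_\chi\sigma_I(\chi)U(\chi)$, and it lies in $R$ by Proposition \ref{reg}. So $U\in\cA_C$ by \eqref{crit}. In particular, the value $U_0$ of $U(\chi)$ at $\ep=0$ does not depend on $\chi$. It is non-zero by Lemma \ref{count}(a), and its sign is $\eta_C$. The binomial series now gives $(\eta_CU)^{-1/2}\in\cA_C$.

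For small $\ep>0$ the expression under the limit in \eqref{lim} equals
$$
\Psi_{C,I}(\ep)=2^{-r/2}\ep^{-k-|I|}\sum_{\chi\in C}\sigma_I(\chi)\big(\eta_CU(\chi)\big)^{-1/2}\Psi_\chi.
$$
By \eqref{inL} and Proposition \ref{reg} this lies in $M$, so the limit exists. Different blocks are orthogonal by Proposition \ref{gen}, and within a block
$$
\langle\Psi_{C,I}(\ep),\Psi_{C,J}(\ep)\rangle=\eta_C\,2^{-r}\ep^{r-|I|-|J|}\sum_{\chi\in C}\sigma_I\sigma_J\sigma_{[r]}=\eta_C\,\delta_{J,I^c}.
$$
This proves \eqref{gram} and linear independence. The $\Psi_{C,I}(\ep)$ are a basis of the solutions over $K$, and the coordinates of $f\in M$ in this basis are $\eta_C\langle f,\Psi_{C,I^c}(\ep)\rangle\in R$. Hence the $\Psi_{C,I}$ span $\cQ^\circ_{s_0}$.

Inserting a factor $\ep\sigma_l(\chi)$ in the sum turns $\Psi_{C,I}(\ep)$ into $\Psi_{C,I\setminus\{l\}}(\ep)$ if $l\in I$, and into $\ep^2\Psi_{C,I\cup\{l\}}(\ep)$ otherwise. So \eqref{jordan} follows from Lemma \ref{count}(b).

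(ii) We may assume $f\neq0$. The top of $\Omega$ is an invertible element of $\sS$. Working down from the top, we can therefore write $g=g_1+g_2$, where $g_1\in\Omega\sS\subseteq\cQ^\circ_{s_0}$ and all heights in $g_2$ are less than $h^-(f)$. For $g_1$ the formula follows from (i). For $g_2$ the left-hand side vanishes by \eqref{van}. By Lemma \ref{count}(c), the heights in all the $\Psi_{C,I}$ of one block lie in an interval of length $2nm$. Applying \eqref{van} twice, we obtain
\begin{equation}\label{imp}
\langle f,\Psi_{C,I}\rangle\neq0\ \Longrightarrow\ \langle\Psi_{C,J},g_2\rangle=0\ \text{ for all } J.
\end{equation}
So for $g_2$ every term on the right-hand side vanishes too.

(iii) The form is Hermitian on $\cQ^\circ_{s_0}$ by \eqref{gram}. Suppose that it is Hermitian on $\cQ^\circ_{s_0}+\C g$, with $g\neq0$, and decompose $g$ as in (ii) with $f=g$. If $\langle\Psi_{C,I},g\rangle\neq0$, then $\langle g,\Psi_{C,I}\rangle\neq0$, and \eqref{imp} gives $\langle\Psi_{C,I},g_1\rangle\neq0$. This can happen for only finitely many pairs $(C,I)$. By \eqref{gram}, we can thus subtract an element of $\cQ^\circ_{s_0}$ from $g$ so that the remainder $g'$ satisfies $\langle\cQ^\circ_{s_0},g'\rangle=0$. Then $\langle\Omega g',g'\rangle=0$, and $g'=0$ by \eqref{Om}.

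(iv) Let $\theta$ be exceptional. Then $\Psi_\chi(\one)=\prod_{i,j}(\theta i-j)=0$ for all $\chi$. So all elements of $\cQ^\circ_0$ vanish at $\one$, whereas $1\in\cQ_0$.

Next let $\theta$ be non-exceptional, and consider first the blocks at twist $0$. By \eqref{rise} there are no ascents, so all $\Psi_\chi$ lie in $L$ and are regular at $s=0$. Let $\lambda\in H_{n,m}$ with $(m^n)\not\subseteq\lambda$. Both paths of $\chi(\lambda)$ pass through $(\lambda_n,n)$ and $(m,\lambda'_m)$. Between these points they enclose the boxes of $(m^n)\setminus\lambda$, and there $d>0$. By \eqref{rise} this interval is a single loop. To its left $X$ is horizontal and to its right $Y$ is vertical, so $d$ is non-increasing there and has no further loop. Thus for the block of $\chi(\lambda)$,
\begin{equation}\label{hook}
r=1,\qquad k=0,\qquad S_1=(m^n)\setminus\lambda,\qquad\sigma_1(\chi(\lambda))=-1.
\end{equation}
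By \eqref{inL} with $I=\{1\}$ and Proposition \ref{reg}, the two functions $\Psi_\chi$ of this block agree at $s=0$.

Take $\lambda=\emptyset$. One of these two functions has heights in $[-nm,0]$ and the other in $[0,nm]$. So $\Psi_{(0,0)}(0)$ has only the height $0$, and by property (a) it is the non-zero constant $\prod_{i,j}(\theta i-j)$. For arbitrary $s_0$ and real $f\in\cQ_{s_0}$, the product $f\,\Psi_{(0,0)}(\ep)$ lies in $M$ by \eqref{Om}. Hence $\cQ^\circ_{s_0}=\cQ_{s_0}$.

It remains to treat non-resonant $s_0$ when $\theta$ is exceptional. Here $\Psi_\chi(s_0)$ exists, and its top is a non-zero multiple of $P_\chi$. So each $g\in\cQ_{s_0}$ has a unique formal expansion $\sum c_\chi\Psi_\chi(s_0)$, with finitely many terms above any given height. The operators $\cL_{s_0}$ and $p_1$ act on it term by term. We must show that it is finite.

By Lemma \ref{op}, only finitely many eigenvalues appear in the expansion of any element of $\cQ_{s_0}$. By the same lemma we may assume that $g$ is homogeneous and that only one eigenvalue appears in it. As $s_0$ is non-resonant, all $\rho(\chi,\chi')$ are finite and non-zero, and distinct moves with the same endpoint have distinct positions. By \eqref{incr} there is no cancellation in the expansion of $p_1g$. So the moves from the weights with $c_\chi\neq0$ have only finitely many positions. Raising $\mu_1$ or $\nu_1$ is always a move, so $\mu_1$ and $\nu_1$ are bounded. Since $|\mu|+|\nu|$ is fixed, the expansion is finite.
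\end{proof}

The substitution $(z,w)\mapsto(\bar z^{-1},\bar w^{-1})$ shows that the integral \eqref{form} with $\xi>\xi'$ equals $\overline{\langle g,f\rangle}$. So (iii) and (iv) also say exactly when the form on $\cQ_s$ is independent of the ordering of the two radii.

We now return to the super-Jack polynomials of norm zero.

\begin{corollary}\label{null}
Let $\theta$ be non-exceptional. For each $\lambda\in H_{n,m}$ with $(m^n)\not\subseteq\lambda$ there is $\widetilde{SP}_\lambda\in\cQ_0$ such that $\big(\cL-E_{\chi(\lambda)}(0)\big)\widetilde{SP}_\lambda=SP_\lambda$ and, for all $\kappa\in H_{n,m}$,
$$
\langle\widetilde{SP}_\lambda,SP_\kappa\rangle=-\delta_{\lambda\kappa}\,\frac{b_\nu(1/\theta)^2N_n(\mu;\theta)N_m(\nu;1/\theta)}{2\,|(m^n)\setminus\lambda|}\cdot\frac{\prod'_{i,j}(x_i-y_j-\theta)}{\prod_{i,j}(x_i-y_j-1)}.
$$
Here $(\mu,\nu)=\chi(\lambda)$, $s=0$, and the prime omits the pair $(n,\lambda_n+1)$. None of the displayed linear factors vanishes.
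\end{corollary}

\begin{proof}
We first show by induction on $|\kappa|$ that $SP_\kappa$ is a multiple of $\Psi_{\chi(\kappa)}(0)$ for all $\kappa\in H_{n,m}$. The case $\kappa=\emptyset$ was treated above. A move from $\chi(\kappa)$ that raises an entry of the second sequence has position at most $\kappa_{n+1}-\theta n<x_n$. So the moves from $\chi(\kappa)$ have distinct positions at $s=0$, and their coefficients $\rho$ are regular there. By \eqref{incr}, the terms in the Pieri rule for $\Psi_{\chi(\kappa)}(0)$ have distinct eigenvalues, and so do those in the rule for $SP_\kappa$ obtained from \eqref{kerov}. Comparing the two rules gives the induction step.

Let $\chi=\chi(\lambda)$ and let $C$ be its block. By \eqref{hook} and Lemma \ref{count}(a), exactly one linear factor of $N_\chi(0)$ vanishes, namely the omitted one. If $(m^n)\subseteq\kappa$, then $N_{\chi(\kappa)}(0)\neq0$, so $\chi(\kappa)$ forms a block by itself. Together with \eqref{hook}, this shows that $\chi(\kappa)\notin C$ for $\kappa\neq\lambda$. Comparing tops gives
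$$
SP_\lambda=\beta\,\Psi_\chi(0),\qquad\beta=\frac{(-1)^{|\nu|}b_\nu(1/\theta)P_\chi(\one)}{\prod_{i,j}(x_i-y_j-1)}.
$$
Also $\Psi_{C,\emptyset}=(2/|U_0|)^{1/2}\Psi_\chi(0)$, where $U_0=-N_\chi'(0)$. Put
$$
\widetilde{SP}_\lambda=\beta\,(|U_0|/2)^{1/2}\,|S_1|^{-1}\,\Psi_{C,\{1\}}.
$$
The claims follow from \eqref{jordan} and \eqref{gram}, the pairing for $\kappa=\lambda$ being $\beta^2U_0/(2|S_1|)$.
\end{proof}

\begin{remark}
For $n=m=1$, $\theta>1$ and $s_0=0$, the block of the constant function consists of $(0,0)$ and $(1,-1)$, with
$$
\Psi_{(0,0)}=\theta-1+s-s\,w/z,\qquad\Psi_{(1,-1)}=s\,z/w+\theta-1-s.
$$
Formula \eqref{lim} gives $\Psi_{C,\emptyset}=\sqrt{2(\theta-1)}$ and $\Psi_{C,\{1\}}=(z/w-1+w/z)/\sqrt{2(\theta-1)}$. From $\Delta=-\sum_{l\geq1}l(z/w)^l$ one checks that both have norm $0$ and that their pairing is $\eta_C=-1$.
\end{remark}

\section{A Hilbert space interpretation of the twisted CMS operators}\label{sec4}
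Up to sign and an additive constant, conjugation by $\Delta^{1/2}$ turns $\cL$ into the deformed CMS Hamiltonian. The twist $s$ is then a Bloch phase for the first species of particles. The Hilbert space of \cite{AHL19} is built from the polynomial states modulo those of norm zero. The next result decides when all of $\cQ^\circ_s$ can be kept.

\begin{corollary}\label{hilb}
Let $\theta>0$.
\begin{enumerate}
\item[(a)] For non-resonant $s$, the $\Psi_\chi(s)$ are an orthogonal eigenbasis of $\cQ_s$ with the non-zero norms \eqref{N}. If $\mathcal J$ multiplies $\Psi_\chi(s)$ by the sign of $N_\chi(s)$, then $\langle\mathcal Jf,g\rangle$ is a positive definite inner product on $\cQ_s$, for which $\cL_s$ is essentially self-adjoint.
\item[(b)] For $\theta\neq1$, no positive definite inner product on $\cQ^\circ_0$ makes $\cL$ symmetric.
\item[(c)] The form \eqref{form} is positive definite on $\cQ^\circ_s$ if $\theta=1$, and indefinite otherwise.
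\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{main}, since the eigenvalues are real. If $\theta=1$, all $N_\chi(s)$ are non-negative, which forces $r=0$ and $\eta_C=1$ for every block.

Let $\theta\neq1$. The number $x_n-y_m$ can take any value in $s+\Z+\theta\Z$, a set invariant under translation by $\theta-1$. All other $x_i-y_j$ can be made large at the same time. For non-resonant $s$, choose $x_n-y_m$ strictly between $1$ and $\theta$, which gives $N_\chi(s)<0$. Choosing it large gives $N_\chi(s)>0$. For $s=0$, choose $x_n-y_m=\theta$. Then $N_\chi$ has a simple zero, so $r=1$. On this block the form is indefinite by \eqref{gram}, and $\cL$ is not diagonalisable by \eqref{jordan}.
\end{proof}

\section{The super-Macdonald case}\label{sec5}
Let $0<q<1$, $t=q^\theta$, $\gamma=(t/q)^{1/2}$ and
$$
[x]=\frac{q^{-x/2}-q^{x/2}}{\log(1/q)}.
$$
We use the conventions of \cite{AHL21}. Thus $\Delta_n$ and $\Delta_m$ become Macdonald's weights with parameters $(q,t)$ and $(t,q)$, the radii satisfy $\xi/\xi'<\min(\gamma,1/\gamma)$, and
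$$
\Omega=\prod_{i,j}(1-\gamma z_i/w_j)(1-\gamma w_j/z_i),\qquad\varphi(p_k)=\sum_iz_i^k-\frac{[k]}{[k\theta]}\sum_jw_j^k.
$$
Let $T_{q,z_i}$ be the operator that multiplies $z_i$ by $q$. Condition \eqref{qinv} is replaced by
\begin{equation}\label{qq}
q^sT_{q,z_i}f=T_{t^{-1},w_j}f\quad\text{on } w_j=(qt)^{1/2}z_i.
\end{equation}
We put $P_\chi=P_\mu(z;q,t)P_\nu(w;t,q)$, and replace $P_\chi(\one)$ by the value $\pi_\chi$ of $P_\chi$ at $z_i=t^{i-(n+1)/2}$, $w_j=q^{j-(m+1)/2}$. The linear factors in $B_\chi$ and in property (a) are put in brackets, and
$$
N_\chi(s)=\gamma^{-nm}\,\frac{N_n(\mu;q,t)N_m(\nu;t,q)}{\pi_\chi^2}\prod_{i,j}[x_i-y_j-1][x_i-y_j-\theta],
$$
where $N_n,N_m$ are the torus norms of the Macdonald polynomials \cite[VI.9]{Mac95}.

The role of $\cL$ is played by $\sum_i\alpha_iT_{q,z_i}+\sum_j\beta_jT_{t^{-1},w_j}$, where $\alpha_i$ and $\beta_j$ are the residues of
$$
A(u)=\frac1{(1-q)(1-t^{-1})u}\prod_i\frac{u-z_i/t}{u-z_i}\prod_j\frac{u-w_j/\gamma}{u-(qt)^{-1/2}w_j}
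$$
at $u=z_i$ and $u=(qt)^{-1/2}w_j$. Their sum is constant by the residue theorem. So this is the deformed Macdonald-Ruijsenaars operator of \cite{SV09,AHL21} up to an additive constant.

\begin{theorem}\label{qmain}
With these definitions and the same blocks, Proposition \ref{gen} holds over $\R(q^{s/2})$, with {\rm(c)} and {\rm(d)} modified as described below. Theorem \ref{main} holds as stated, except that $|S_l|$ in \eqref{jordan} is replaced by $\frac12\log(1/q)\sum_{\square\in S_l}q^{c(\square)}$.
\end{theorem}

\begin{proof}
The function $[x]$ is odd and entire, with $[x]=x+O(x^3)$ and no other real zero. So the brackets do not affect the orders of vanishing or the analyticity arguments in Section \ref{sec3}. It remains to check the facts taken from Section \ref{sec2}. The proofs of \eqref{van} and \eqref{Om} are unchanged.

The super-Macdonald polynomials with $\lambda\in H_{n,m}$ are an eigenbasis of the polynomials in $\cQ_0$, and the others vanish \cite{SV09}. By \cite{AHL21}, the expansion \eqref{exp} holds with $(-\gamma)^{|\kappa|}b_\kappa(t,q)$ as coefficient. By \cite[Theorem 3.1]{AHL21}, orthogonality and \eqref{AHL} hold with Macdonald's $b$ and $N$ and an extra factor $\gamma^{2|\nu|}$. The box $(i,j)$ of the rectangle contributes $\gamma[x_i-y_j-1]/[x_i-y_j-\theta]$ to $b_\lambda(q,t)$. Macdonald's evaluation and Pieri formulae \cite[VI (6.17), (6.24)]{Mac95} give \eqref{eval} and \eqref{kerov} with every linear factor in brackets, including those in $J_\lambda$ and the prefactor $\theta$. The specialisation in \eqref{eval} is now $p_k\mapsto[k\theta\kappa]/[k\theta]$. The proof of Lemma \ref{typ} thus gives (a)--(c), with $[\theta]p_1$ in (c). It also gives the value $\prod_{i,j}[\theta i-j]$ in (d), at the point
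$$
z_i=q^{m/2}t^{i-(n+1)/2},\qquad w_j=t^{n/2}q^{j-(m+1)/2},
$$
where $\varphi(p_k)=[k(\theta n-m)]/[k\theta]$.

Conjugation by $\bz^\theta/\bw$ multiplies $\cL$ by $t$. Expanding its coefficients in $w_j/z_i$ gives
$$
E_\chi(s)=\frac1{1-q}\sum_iq^{x_i}+\frac1{1-t^{-1}}\sum_jq^{y_j}.
$$
So the right-hand side of \eqref{incr} becomes $-q^c$, which again determines $c$. In Lemma \ref{count}(b), the coefficient $(s-s_0)|S_l|$ becomes $\frac12(1-q^{s-s_0})\sum_{\square\in S_l}q^{c(\square)}$.

Finally we check that $\cL_s$ preserves $\cQ_s$; the rest of Lemma \ref{op} follows as before. Let $f\in\cQ_s$. Where two non-zero poles of $A$ collide, the two corresponding shifts of $\bz^sf$ agree, by symmetry or by \eqref{qq}. So the singularities cancel and $\cL_sf\in\sS$. For generic $x$, let $Z$ and $Z'$ be the points with $(z_i,w_j)=(qx,(qt)^{1/2}x)$ and $(z_i,w_j)=(x,x/\gamma)$, and with the same generic remaining coordinates. Condition \eqref{qq} says that $\bz^sf$ takes equal values at all such pairs of points. The function $A(u)$ is the same at $Z$ and $Z'$. We read off that $\alpha_i(Z)=\beta_j(Z')=0$, that $\beta_j(Z)=\alpha_i(Z')$, and that all other coefficients agree at the two points. Shifting $w_j$ in $Z$ and shifting $z_i$ in $Z'$ lead to the same point. Hence $\cL(\bz^sf)$ takes equal values at $Z$ and $Z'$.
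\end{proof}

\section{Conclusions and outlook}\label{sec6}
Theorems \ref{main} and \ref{qmain} determine the forms of \cite{AHL19,AHL21} on all Laurent quasi-invariants, for every positive coupling and every real twist. Two questions are not settled here.

For exceptional $\theta$, we have characterised $\cQ^\circ_0$ by deformability and given a basis of it, but we have not described it by vanishing conditions. If $\theta=a/b$ in lowest terms, we expect it to consist of the quasi-invariants that vanish whenever $b$ of the $z_i$ and $a$ of the $w_j$ coincide.

All our expansions of states in $\cQ^\circ_s$ are finite. For analytic quasi-invariants that are not Laurent polynomials, the factors $x_i-y_j-1$ and $x_i-y_j-\theta$ in \eqref{N} act as small denominators when $\theta$ is irrational. The convergence of the resulting series remains to be studied.

\end{document}
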